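\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfE}{\mathbf E}
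\newcommand{\bfH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Bim}{{\sf Bim}}
\renewcommand{\Vec}{{\sf Vec}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\alg}[1]{\langle #1\rangle}

\begin{document}
\title{Realizations of algebra objects and discrete inclusions\\ of arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify discrete inclusions $N\subseteq M$ of arbitrary von Neumann algebras by W*-algebra objects in rigid C*-tensor categories whose unit need not be simple.
This removes four hypotheses from a theorem of C.~Jones and Penneys: that $N$ is a factor, that it is of type ${\rm II}_1$, that the inclusion is irreducible, and that it is extremal.
The classification is an equivalence of categories for all normal completely bounded $N-N$ bilinear maps, and it preserves the cb norm.

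We also represent every rigid W*-tensor category fully faithfully by bimodules, which answers the W* case of a question of Giorgetti and Yuan.
As applications, we obtain a reconstruction theorem, a transference principle for cb multipliers, and a Galois correspondence for all intermediate von Neumann algebras of a discrete inclusion.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite index subfactor $N\subseteq M$ can be rebuilt from a rigid C*-tensor category $\cC$, an algebra object in $\cC$, and a fully faithful representation of $\cC$ by $N-N$ bimodules \cite{Lon94,Mug03}.
The infinite index subfactors closest to this picture are the discrete subfactors of Izumi, Longo and Popa \cite{ILP98}.
For a ${\rm II}_1$ factor $N$, C.~Jones and Penneys \cite[Thm.~A]{JP19} proved that the extremal irreducible discrete inclusions supported on $\cC$, with state preserving normal bilinear ucp maps, are equivalent to the connected W*-algebra objects of \cite{JP17}, with ucp morphisms.

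Hern\'andez Palomares and Nelson \cite{HN23} proved an analog for irreducible inclusions of C*-algebras.
Hataishi and Hern\'andez Palomares \cite{HH25} then removed irreducibility in the C* setting.
Their theorem is the closest predecessor of ours.
Over a unital C*-algebra with trivial center, it matches discrete inclusions carrying a faithful expectation with C*-algebra objects carrying a faithful state, and its morphisms are the ucp maps preserving these data.
All three results require a trivial center, and they build the larger algebra as a sum over simple objects.
For properly infinite algebras, there is a different description by generalized Q-systems, which include a choice of Pimsner-Popa basis \cite{FI99,DG18}; see also \cite{Tom18}.
Diffuse centers have been treated at finite index \cite{CHJP22}, and for regular inclusions by means of equivalence relations and groupoids \cite{FM77,Cha25}.

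In this article, $N$ and $M$ are arbitrary von Neumann algebras.
We call $N\subseteq M$ \emph{discrete} if the standard form $L^2(M)$ is a direct sum of dualizable $N-N$ bimodules.
Multiplicities may be infinite, and no expectation or state is assumed to exist.

\begin{thmalpha}\label{thm:Main}
Let $N$ be any von Neumann algebra, let $\cC$ be a rigid \emph{C*}-tensor category whose unit need not be simple, and let $\bfH:\cC\to\Bim(N)$ be a fully faithful unitary tensor functor.
Passing to the underlying algebra object gives an equivalence
\[
\left\{\,\parbox{6.3cm}{\rm Discrete inclusions $N\subseteq M$ supported on $\bfH(\cC)$ with normal $N-N$ bilinear cb maps}\,\right\}
\;\cong\;
\left\{\,\parbox{5.6cm}{\rm Faithful W*-algebra objects $\bfA\in\Vec(\cC)$ with normal cb multipliers}\,\right\}.
\]
It preserves cb norms, and it matches the cp maps, the ucp maps, and the unital $*$-homomorphisms on the two sides.
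Under this equivalence, $N'\cap M=\bfA(\one)$.
\end{thmalpha}

Here \emph{faithful} means that $\End(\one)\to\bfA(\one)$ is injective, which for a factor $N$ just says $\bfA\neq0$.
The theorem of Jones and Penneys is a special case, and the class of inclusions on the left cannot be enlarged (Remark \ref{rem:Comparison}).
To our knowledge, the statement about cb maps is new even in their setting.
It was known for symmetric enveloping inclusions by work of Popa and Vaes \cite{PV15}.

When $Z(N)$ is diffuse, $\cC$ has no simple objects, so the earlier proofs do not apply.
We keep the coend of \cite{JP19} as the algebraic realization of $\bfA$, but we complete and analyze it differently.
The main tool is a correspondence between multipliers and $Z(N)$-valued functionals (Lemma \ref{lem:Functionals}), in which self-duality of Hilbert modules takes the place of semisimplicity.
It supplies the representations of the realization, and it lets us dilate cb multipliers to cp multipliers with no loss in norm.
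In the other direction, we show that a discrete inclusion automatically has enough expectations and is generated by its charged fields (Theorem \ref{thm:Discrete}).

\subsection*{Applications}

To apply Theorem \ref{thm:Main} to an abstract pair $(\cC,\bfA)$, one needs a representation $\bfH$.
These exist when the unit is simple \cite{Pop95,Yam03,BHP12,GY17}, and when $\End(\one)$ is finite dimensional \cite{GY20}.
Giorgetti and Yuan ask in \cite{GY20} whether finite dimensionality can be dropped.
A full subcategory of $\Bim(N)$ is necessarily a W*-category, and we show that there is no other obstruction.

\begin{thmalpha}\label{thm:Reconstruction}
Every small rigid \emph{W*}-tensor category $\cC$ has a fully faithful unitary tensor functor $\bfH:\cC\to\Bim(N)$ for some von Neumann algebra $N$.
Hence every faithful \emph{W*}-algebra object in $\Vec(\cC)$ underlies a discrete inclusion.
\end{thmalpha}

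The first statement also holds for bicategories (Remark \ref{rem:Bicategories}).
We make no claim that $N$ can be chosen finite or hyperfinite.

The next corollary extends the transference of ucp multipliers in \cite[\S7.2]{JP19} to the multipliers which define weak amenability.

\begin{coralpha}\label{cor:Multipliers}
A cb multiplier $m$ of $\cC$ acts on every discrete inclusion supported on $\bfH(\cC)$ by a normal $N-N$ bilinear map of cb norm at most $\|m\|_\cb$.
\end{coralpha}

Our last application contains both the Galois correspondence for irreducible discrete subfactors \cite{ILP98,Tom09,JP19} and the tensor splitting theorem of Ge and Kadison \cite{GK96}.

\begin{coralpha}\label{cor:Galois}
Let $N\subseteq M$ be a discrete inclusion supported on $\bfH(\cC)$, with underlying algebra object $\bfA$.
Every intermediate von Neumann algebra is discrete over $N$, and these algebras are in order preserving bijection with the \emph{W*}-subalgebra objects of $\bfA$.
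\end{coralpha}

\section{Background}

Throughout, $N$ is a von Neumann algebra with center $Z$, and no countability assumptions are made.
An \emph{extension} of $N$ is a von Neumann algebra $M$ with a normal unital $*$-homomorphism $N\to M$.
It is an \emph{inclusion} if this map is injective.
We write $N'\cap M$ for the relative commutant of the image, and \emph{bilinear} always means $N-N$ bilinear.

\subsection{Bimodules}\label{sec:Bimodules}

Modules are Hilbert spaces with normal unital actions, and module maps are bounded.
We write $KL$ for the Connes fusion $K\boxtimes_NL$ and $\one$ for $L^2(N)$, and we suppress associators and unitors.

\begin{nota}
We \emph{omit identity maps on the right}, writing $x$ for $x\otimes1_L$.
Thus for a right $N$-linear $x:K\to K'$ and a left $N$-linear $y:L\to L'$, the interchange law reads
\begin{equation}\label{eq:Interchange}
x\,(1_K\otimes y)=(1_{K'}\otimes y)\,x .
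\end{equation}
For a right module $K$, put $K^\circ=\Hom_{-N}(\one,K)$, so that $\one^\circ=N$.
An element $\xi\in K^\circ$ also denotes the map $L\to KL$, and $\xi y=(1_K\otimes y)\xi$.
If $L$ is a bimodule and $\eta\in L^\circ$, then $\xi\eta\in(KL)^\circ$.
\end{nota}

Every right module $K$ has a \emph{basis}, i.e., a family of partial isometries $\beta_i\in K^\circ$ with $\sum\beta_i\beta_i^*=1_K$.
Hence the vectors $\xi\zeta$ with $\xi\in K^\circ$ and $\zeta\in L$ are total in $KL$.

Morphism spaces in a W*-category are \emph{self-dual}: every bounded right $\End(x)$-linear map $\Hom(x,y)\to\End(x)$ has the form $h\mapsto fh$ for a unique $f\in\Hom(y,x)$ \cite{Pas73,GLR85}.
In particular, for $K\in\Bim(N)$, the space $\Hom_{N-N}(\one,K)$ is a self-dual Hilbert $Z$-module.
We define a Hilbert space
\[
K^Z=\Hom_{N-N}(\one,K)\otimes_ZL^2(Z).
\]
The algebra $\End_{N-N}(K)$ acts normally on $K^Z$ by composition, and the left action of $Z$ on $K$ induces the $Z$-module structure of $K^Z$.
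By self-duality, $\Hom_{N-N}(\one,K)=\Hom_Z(L^2(Z),K^Z)$ as Hilbert $Z$-modules \cite{Rie74}.

\subsection{Rigid C*-tensor categories with non-simple unit}

A C*-tensor category is \emph{rigid} if every object $c$ is \emph{dualizable}, i.e., has a conjugate $\bar c$ with morphisms $R=R_c:\one\to\bar cc$ and $\bar R=\bar R_c:\one\to c\bar c$ such that
\[
\bar R^*(1_c\otimes R)=1_c,\qquad R^*(1_{\bar c}\otimes\bar R)=1_{\bar c}.
\]
Any solution will do, except that for $c=\one$ we take the trivial one.
A rigid W*-tensor category is a rigid C*-tensor category whose morphism spaces have preduals.

\begin{nota}
Except in Section \ref{sec:Fock}, we fix a small rigid C*-tensor category $\cC$ with finite direct sums and subobjects, and a fully faithful unitary tensor functor $\bfH:\cC\to\Bim(N)$.
We identify $c$ with $\bfH(c)$.
Thus $\cC(a,b)=\Hom_{N-N}(a,b)$ and $\End(\one)=Z$.
\end{nota}

For $\xi\in c^\circ$, put $\bar\xi=\xi^*\bar R\in\bar c^{\,\circ}$.
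For a morphism $T:a\to b$, put $T^\flat=R_b^*(1_{\bar b}\otimes T)$.
The conjugate equations and \eqref{eq:Interchange} give
\begin{equation}\label{eq:Frobenius}
R^*\bar\xi=\xi^*,\qquad\qquad T=(1_b\otimes T^\flat)\bar R_b .
\end{equation}

\begin{lem}\label{lem:Positivity}
If $S\in\End(c)$ satisfies $v^*(1_{\bar c}\otimes S)v\geq0$ for all $v\in\cC(\one,\bar cc)$, then $S\geq0$.
\end{lem}
\begin{proof}
The positive map $\tr(x)=R^*(1_{\bar c}\otimes x)R$ is faithful, since $\tr(xx^*)=x^\flat(x^\flat)^*$.
Taking $v=(1_{\bar c}\otimes p)R$ gives $\tr(pSp)\geq0$ for every projection $p$.
Letting $p$ be the support of the positive or negative part of $\operatorname{Im}S$, we get $S=S^*$.
Letting $p$ be the support of the negative part of $S$, we get $S\geq0$.
\end{proof}

A bimodule $K$ is \emph{supported on} $\cC$ if the ranges of the bilinear maps $c\to K$, for $c\in\cC$, are total in $K$.
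This property passes to sub-bimodules, direct sums, and fusion products.
By polar decomposition and Zorn's lemma, such a $K$ is an orthogonal direct sum of objects of $\cC$.
Finite partial sums then give a net of bilinear isometries $u:k\to K$ with $k\in\cC$ and $uu^*\nearrow1_K$.

\subsection{W*-algebra objects and multipliers}

Following \cite{JP17}, we describe algebra objects through their cyclic module categories.

\begin{defn}
A W*-\emph{algebra object} $\bfA$ consists of
\begin{itemize}
\item a W*-category with the same objects as $\cC$ and morphism spaces $\bfA(a,b)$,
\item a normal $*$-functor $\cC(a,b)\to\bfA(a,b)$, which we suppress, and
\item normal $*$-functors $1_c\otimes-:\bfA(a,b)\to\bfA(ca,cb)$, unital and associative in $c$, which are compatible with those of $\cC$ and satisfy \eqref{eq:Interchange} for $x$ in $\cC$ and $y$ in $\bfA$.
\end{itemize}
We put $\bfA(c)=\bfA(c,\one)$, and we call $\bfA$ \emph{faithful} if $Z\to\bfA(\one)$ is injective.
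\end{defn}

By \eqref{eq:Interchange}, the image of $Z$ is central in each $\bfA(a,a)$.
The second formula in \eqref{eq:Frobenius} holds in $\bfA$, so
\begin{equation}\label{eq:NormalForm}
\text{every $T\in\bfA(a,b)$ has the form $(1_b\otimes f)t$, with $f\in\bfA(d)$ and $t\in\cC(a,bd)$.}
\end{equation}
For any such expression, $T^\flat=fR_b^*(1_{\bar b}\otimes t)$.
The functor $c\mapsto\bfA(c)$, with product $f(1\otimes g)$ and involution $f\mapsto(f^*)^\flat$, is a $*$-algebra in the category $\Vec(\cC)$ of linear functors $\cC^{\rm op}\to\Vec$, and it determines the spaces $\bfA(a,b)\cong\bfA(\bar ba)$.

\begin{rem}\label{rem:Normal}
Normality of $1_c\otimes-$ is automatic.
Indeed, if $T_\lambda\searrow0$ and $1_c\otimes T_\lambda\searrow Y$, then $R^*(1_{\bar c}\otimes Y)R\leq\|R\|^2T_\lambda$ for all $\lambda$.
Hence $R^*(1_{\bar c}\otimes Y^{1/2})=0$, and $Y=0$ by the conjugate equations.
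When $Z=\bbC$, the spaces $\cC(a,b)$ are finite dimensional, so our definition agrees with that of \cite{JP17,JP19}.
The same argument shows that the tensor product of a rigid W*-tensor category is normal in each variable.
\end{rem}

\begin{defn}
A \emph{multiplier} $\theta:\bfA\Rightarrow\bfB$ is a natural family of linear maps $\bfA(c)\to\bfB(c)$.
As in \cite{PV15,JP17}, we extend it to maps $\theta_{a,b}:\bfA(a,b)\to\bfB(a,b)$ by
\[
\theta((1_b\otimes f)t)=(1_b\otimes\theta(f))t .
\]
This is well defined because it amounts to $\theta(T)^\flat=\theta(T^\flat)$.
It satisfies $\theta(sTt)=s\theta(T)t$ for $s,t$ in $\cC$, and $\theta(1_c\otimes T)=1_c\otimes\theta(T)$.
We call $\theta$ \emph{normal} if the $\theta_{c,\one}$, and hence all $\theta_{a,b}$, are normal.
We call it \emph{cp} if all $\theta_{c,c}$ are positive, and \emph{cb} if $\|\theta\|_\cb:=\sup_c\|\theta_{c,c}\|<\infty$.
It is a \emph{$*$-homomorphism} if it preserves composition and adjoints.
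\end{defn}

Replacing $c$ by $c^{\oplus n}$ shows that $\|\theta_{c,c}\|_\cb\leq\|\theta\|_\cb$.
A cp multiplier is cb, with $\|\theta\|_\cb=\|\theta(1)\|$.

\begin{ex}
An $N-P$ bimodule $L$ gives a W*-algebra object $\bfE_L(a,b)=\Hom_{N-P}(aL,bL)$.
For $k\in\cC$, we have $\bfE_k(a,b)=\cC(ak,bk)$.
\end{ex}

\subsection{The underlying algebra object}

\begin{defn}
The \emph{underlying algebra object} of an extension $M$ is $\alg M=\bfE_L$, where $L$ is the $N-M$ bimodule $L^2(M)$.
A \emph{charged field} is an operator $f\xi\in\End_{-M}(L^2(M))=M$, where $f\in\alg M(c)$, $\xi\in c^\circ$, and $c\in\cC$.
We write $M^\circ$ for the span of the charged fields.
\end{defn}

Clearly $\alg M(\one)=N'\cap M$, and $\alg M$ is faithful exactly when $N\to M$ is injective.
By \eqref{eq:Interchange},
\begin{equation}\label{eq:Fields}
(f\xi)(g\eta)=f(1\otimes g)\,\xi\eta,\qquad\qquad \eta^*(1_b\otimes f)t\,\xi=f\,(\eta^*t\xi).
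\end{equation}
So by \eqref{eq:NormalForm}, $M^\circ$ contains every coefficient $\eta^*T\xi$ of every $T\in\alg M(a,b)$.
It follows that $M^\circ$ is a $*$-algebra containing the image of $N$.

Write $M[a,b]=\Hom_{-M}(aL^2(M),bL^2(M))$.
An element of $M[a,b]$ is determined by its coefficients, which lie in $M$.

\begin{lem}\label{lem:Amplify}
A normal bilinear cb map $\psi:M\to P$ between extensions induces a unique multiplier $\alg\psi:\alg M\Rightarrow\alg P$ with $\alg\psi(f)\xi=\psi(f\xi)$.
It is normal, and $\|\alg\psi\|_\cb\leq\|\psi\|_\cb$.
If $\psi$ is cp, unital, or a $*$-homomorphism, then so is $\alg\psi$.
\end{lem}
\begin{proof}
Choose bases $(\alpha_i)$ of $a$ and $(\beta_j)$ of $b$.
For $T\in M[a,b]$, put
\[
\psi_{a,b}(T)=\sum_{i,j}\beta_j\,\psi(\beta_j^*T\alpha_i)\,\alpha_i^*\in P[a,b].
\]
This is a compression of an amplification of $\psi$.
So it is normal, has norm at most $\|\psi\|_\cb$, and is positive when $a=b$ and $\psi$ is cp.
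By normality and bilinearity of $\psi$, it is characterized by $\eta^*\psi_{a,b}(T)\xi=\psi(\eta^*T\xi)$.
Hence these maps commute with left and right multiplication by right $N$-linear maps.
Applying this to the left actions of $N$ and to morphisms of $\cC$, we see that they restrict to natural maps $\alg M(a,b)\to\alg P(a,b)$.
By \eqref{eq:Fields}, they are the extension of the multiplier $(\psi_{c,\one})_c$.
The claim about $*$-homomorphisms follows from $\eta^*ST\xi=\sum_j(\eta^*S\beta_j)(\beta_j^*T\xi)$.
\end{proof}

By uniqueness, $\alg{\,\cdot\,}$ is a functor.

\section{Discrete inclusions}

\subsection{Definitions of discrete and expected}

\begin{defn}
An extension $M$ is \emph{discrete} if $L^2(M)$ is a direct sum of dualizable $N-N$ bimodules.
It is \emph{supported on} $\cC$ if $L^2(M)$ is.
We write $\cE(M)$ for the cone of normal bilinear cp maps $M\to N$.
We call $M$ \emph{expected} if $\Phi(x^*x)=0$ for all $\Phi\in\cE(M)$ implies $x=0$.
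\end{defn}

An extension supported on $\cC$ is discrete.
Conversely, a discrete extension is supported on the full rigid subcategory of $\Bim(N)$ generated by the dualizable summands of $L^2(M)$.

The \emph{support} $s(\Phi)$ of $\Phi\in\cE(M)$ is defined by $\{x:\Phi(x^*x)=0\}=M(1-s(\Phi))$.
This left ideal is a right $N$-module, so $s(\Phi)\in N'\cap M$.
The supports form an upward directed family, and $M$ is expected exactly when their supremum is $1$.

\begin{lem}\label{lem:Expectations}
Let $M$ be an extension.
\begin{enumerate}[(1)]
\item For $\Phi\in\cE(M)$, there is a bilinear map $e_\Phi:\one\to L^2(M)$ such that $\Phi(x)=e_\Phi^*xe_\Phi$ and $Me_\Phi L^2(N)$ is total in $L^2(M)s(\Phi)$.
\item A linear combination of elements of $\cE(M)$ which vanishes on $N'\cap M$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s=s(\Phi)$, let $h=\Phi(1)\in Z$, and let $z$ be the support of $h$.
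Since $\Phi(n^*n)=hn^*n$, we may identify $Ns$ with $Nz$.
Since $0\leq\Phi(x)\leq\|x\|h$ for $x\geq0$, there is a unique faithful normal conditional expectation $E:sMs\to Nz$ with $\Phi(x)=hE(sxs)$.
It is implemented by the usual bilinear isometry $L^2(Nz)\to L^2(sMs)=sL^2(M)s$, whose range is cyclic for $sMs$.
Composing this isometry with $h^{1/2}$ proves (1).

For (2), taking real and imaginary parts reduces us to two maps $\Phi_1,\Phi_2\in\cE(M)$ which agree on $N'\cap M$.
They have the same $s$ and the same $h$, and the associated expectations agree on $(Ns)'\cap sMs=s(N'\cap M)s$.
Now we apply the theorem that a faithful normal conditional expectation onto a von Neumann subalgebra is determined by its restriction to the relative commutant; see \cite{CD75} or \cite[Prop.~IX.4.3]{Tak03}.
\end{proof}

\subsection{Equivalences}

\begin{lem}\label{lem:Orthogonal}
Let $K$ be an $M-N$ bimodule, let $c\in\cC$, and let $u:c\to K$ and $e:\one\to K$ be bilinear.
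If $u^*M^\circ e=0$, then $u^*Me=0$.
\end{lem}
\begin{proof}
Let $d=\one\oplus\bar c$.
The extension $P=M[d,d]$ acts normally on $dK=K\oplus\bar cK$, commuting with the right action of $N$.
Regard $e$ and $w=(1_{\bar c}\otimes u)R$ as maps $\one\to dK$.
By polarization, $\Psi(X)=w^*Xe$ is a linear combination of elements of $\cE(P)$.
In terms of the corner $T\in M[\one,\bar c]$ of $X$, we have $\Psi(X)=R^*(1_{\bar c}\otimes u^*)Te$.

If $X\in N'\cap P$, then $T\in\alg M(\one,\bar c)$.
For all $\beta\in\bar c^{\,\circ}$ we then have $\beta^*T\in M^\circ$, so $\beta^*(1_{\bar c}\otimes u^*)Te=u^*(\beta^*T)e=0$.
Thus $\Psi$ vanishes on $N'\cap P$, and $\Psi=0$ by Lemma \ref{lem:Expectations}(2).
Now take $T=\bar\xi x$ with $\xi\in c^\circ$ and $x\in M$.
By \eqref{eq:Frobenius}, $0=R^*\bar\xi u^*xe=\xi^*u^*xe$.
\end{proof}

For irreducible subfactors, the implication (1)$\Rightarrow$(3) below goes back to \cite{ILP98} and \cite[\S3.4]{JP19}, and we borrow the use of Takesaki's theorem from there.

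\begin{thm}\label{thm:Discrete}
For an extension $M$, the following are equivalent.
\begin{enumerate}[(1)]
\item $M$ is supported on $\cC$.
\item $M$ acts faithfully on some $M-N$ bimodule which is supported on $\cC$ as an $N-N$ bimodule.
\item $M$ is expected, and $M^\circ$ is weakly dense in $M$.
\end{enumerate}
\end{thm}
\begin{proof}
It is clear that (1) implies (2).

\emph{Step 1: (2) implies (1), and implies that $M$ is expected.}
Let $K$ be the given bimodule.
For a bilinear $u:k\to K$ with $k\in\cC$, put $w=u\bar R_k:\one\to K\bar k$ and $\Phi_u(x)=w^*xw$.
Then $\Phi_u\in\cE(M)$.
If $\Phi_u(x^*x)=0$, then $xu=(1_K\otimes R_k^*)xw=0$.
So the supports $s(\Phi_u)$ have supremum $1$, and $M$ is expected.
By Lemma \ref{lem:Expectations}(1), the map $xe_{\Phi_u}\zeta\mapsto xw\zeta$ is a bilinear isometry from $L^2(M)s(\Phi_u)$ into $K\bar k$.
The latter is supported on $\cC$, so $L^2(M)$ is too.

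\emph{Step 2: (3) implies (1).}
For $f\in\alg M(c)$ and $\Phi\in\cE(M)$, the bilinear map $f(1_c\otimes e_\Phi):c\to L^2(M)$ sends $\xi\zeta$ to $(f\xi)e_\Phi\zeta$.
By (3) and Lemma \ref{lem:Expectations}(1), these vectors are total.

\emph{Step 3: (1) implies that $M^\circ$ is dense.}
By Step 1, the union of the corners $sMs$ with $s=s(\Phi)$ is dense in $M$.
Each corner satisfies (1), and $(sMs)^\circ\subseteq M^\circ$ by Lemma \ref{lem:Amplify} applied to $sMs\hookrightarrow M$.
So we may assume that some $\Phi\in\cE(M)$ is faithful.
Let $e=e_\Phi$, let $E:M\to Nz$ be the associated expectation, and let $Q=(M^\circ)''$.

The orthogonal complement of $QeL^2(N)$ is a bimodule supported on $\cC$.
A bilinear map $u$ from $c\in\cC$ into this complement satisfies $u^*Me=0$ by Lemma \ref{lem:Orthogonal}, so $u=0$.
Thus $QeL^2(N)$ is total in $L^2(M)$.

Let $\varphi$ be a faithful normal semifinite weight on $Nz$.
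We claim that $\alpha=\sigma_t^{\varphi\circ E}$ maps $Q$ into $Q$ for each $t$.
It restricts to an automorphism of $Nz$, which we extend to $N$ by the identity on $N(1-z)$.
By transport of structure, $\alpha$ sends a charged field to an operator $f\xi$ with $f\in\Hom_{N-M}(cL^2(M),L^2(M))$ and $\xi\in c^\circ$, where now $c$ is a bimodule which need not belong to $\cC$.
Write $c=c_0\oplus\bigoplus_{j\in J}c_j$, where each $c_j$ with $j\in J$ is isomorphic to an object of $\cC$, and $c_0$ has no nonzero sub-bimodule of this kind.
Let $p_0$ and $p_j$ be the corresponding projections.
By (1) and polar decomposition, every bilinear map $c_0\to L^2(M)$ is zero.
Hence $(fp_0\xi)e=f(1_c\otimes e)p_0\xi=0$, and $fp_0\xi=0$ since $\Phi$ is faithful.
So $f\xi=\sum_{j\in J}fp_j\xi\in Q$, which proves the claim.

The weight $\varphi\circ E$ is semifinite on $Q$, and its modular group preserves $Q$.
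Under these two conditions, Takesaki's theorem \cite[Thm.~IX.4.2]{Tak03} gives a unique weight preserving normal conditional expectation $F:M\to Q$.
By the same uniqueness for $Nz$, we have $E\circ F=E$.
For $x\in M$, put $y=x-F(x)$.
Then $E(q^*y)=E(q^*F(y))=0$ for all $q\in Q$, so $e^*q^*ye=0$.
Thus $ye=0$, so $y=0$ and $x\in Q$.
\end{proof}

We next give a test for discreteness which does not mention duals.
For factors, it is in the spirit of the discrete and compact inclusions of \cite{HO89}.
Let $K^\#$ denote the complex conjugate of a bimodule $K$.
Recall that $KK^\#$ is the standard form of $\End_{-N}(K)$, as a bimodule over this algebra \cite{Sau83}.

\begin{prop}\label{prop:TwoSided}
Let $K\in\Bim(N)$.
If the extensions $\End_{-N}(K)$ and $\End_{-N}(K^\#)$ are expected, then $K$ is a direct sum of dualizable bimodules.
\end{prop}
\begin{proof}
The hypothesis passes to sub-bimodules, so it suffices to find one nonzero dualizable summand when $K\neq0$.
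By Lemma \ref{lem:Expectations}(1), there is a nonzero bilinear map $R:\one\to K^\#K$.
The element $R^*R\in Z$ lives under the support of the right action on $K$, so $1_K\otimes R\neq0$.
By the same lemma, the ranges of the maps $xS$, with $x\in\End_{-N}(K)$ and $S:\one\to KK^\#$ bilinear, are total in $KK^\#$.
So for some $x$ and $S$,
\[
0\neq S^*x^*(1_K\otimes R)=S^*(1_K\otimes R)x^* .
\]
Thus $y=S^*(1_K\otimes R)\in\End_{N-N}(K)$ is nonzero.

Let $i:c\hookrightarrow K$ be a nonzero spectral subspace of $|y|$ on which $y$ is bounded below, and choose a bilinear $r:K\to c$ with $ryi=1_c$.
Then $\ev=S^*i:cK^\#\to\one$ and $\coev=(1_{K^\#}\otimes r)R:\one\to K^\#c$ satisfy $\ev(1_c\otimes\coev)=ryi=1_c$.
It follows that $q=(1_{K^\#}\otimes\ev)\coev\in\End_{N-N}(K^\#)$ satisfies $q\coev=\coev$ and $q^2=q$.
Restricting $\ev$ and $\coev$ to the range of $q$ gives both conjugate equations for $c$.
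\end{proof}

\begin{cor}\label{cor:BasicConstruction}
An extension $M$ is discrete if and only if its basic construction $M_1=\End_{-N}(L^2(M))$ is expected.
\end{cor}
\begin{proof}
If $M$ is discrete, apply Theorem \ref{thm:Discrete} to $M_1$ acting on $L^2(M)$.
For the converse, use Proposition \ref{prop:TwoSided} and $L^2(M)^\#\cong L^2(M)$.
\end{proof}

\section{Realizations}

In this section we fix a W*-algebra object $\bfA$.

\subsection{Algebraic realizations}

The following coend is that of \cite[\S4.1]{JP19}.
We check its properties directly, since we have neither simple objects nor a chosen dual functor.

\begin{defn}
The \emph{algebraic realization} $|\bfA|^\circ$ is the quotient of the algebraic direct sum $\bigoplus_{c\in\cC}\bfA(c)\otimes c^\circ$ by the relations $ft\otimes\xi=f\otimes t\xi$ for $t$ in $\cC$.
We write $[f,\xi]$ for the class of $f\otimes\xi$, and we set
\[
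[f,\xi]\,[g,\eta]=[f(1\otimes g),\,\xi\eta].
\]
\end{defn}

This product is well defined by \eqref{eq:Interchange}, and it is associative with unit $[1,1]$.
Using direct sums in $\cC$, any finitely many elements of $|\bfA|^\circ$ can be written as $[g,\xi_1],\dots,[g,\xi_n]$ with a common $g$.

For $T=(1_b\otimes f)t\in\bfA(a,b)$, $\xi\in a^\circ$, and $\eta\in b^\circ$, define the formal coefficient
\[
\langle\eta|T|\xi\rangle=[f,\eta^*t\xi].
\]
It does not depend on the expression for $T$, because
\[
[T^\flat,\bar\eta\xi]=[f,R^*(1_{\bar b}\otimes t)\bar\eta\xi]=[f,R^*\bar\eta t\xi]=[f,\eta^*t\xi].
\]

\begin{lem}\label{lem:StarAlgebra}
The formula $[f,\xi]^*=\langle\xi|f^*|1\rangle$ makes $|\bfA|^\circ$ a $*$-algebra, and
\begin{equation}\label{eq:Brackets}
\langle\eta|T|\xi\rangle^*=\langle\xi|T^*|\eta\rangle,\qquad\qquad
[g,\zeta]^*\,\langle\eta|T|\xi\rangle=\langle\eta\zeta|(1_b\otimes g^*)T|\xi\rangle .
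\end{equation}
\end{lem}
\begin{proof}
By definition, $\langle\eta|sTt|\xi\rangle=\langle s^*\eta|T|t\xi\rangle$ for $s,t$ in $\cC$.
Hence $*$ is well defined, and it suffices to prove the first identity for $T=1_b\otimes f$.
Write $f^*=(1\otimes h)u$ as in \eqref{eq:NormalForm}.
The two sides are $[h,\xi^*\eta u]$ and $[h,\xi^*(1_b\otimes u)\eta]$, which agree by \eqref{eq:Interchange}.

For the second identity, write $T=(1_b\otimes f)t$ and $g^*=(1\otimes h)u$, so that $g^*f=(1\otimes h(1\otimes f))u$.
The two sides are
\[
[h(1\otimes f),\,\zeta^*u\eta^*t\xi]\qquad\text{and}\qquad[h(1\otimes f),\,\zeta^*\eta^*(1_b\otimes u)t\xi],
\]
which again agree.
The first identity shows that $*$ is involutive.
The second, applied to $\langle\xi|f^*|1\rangle$, shows that it reverses products.
\end{proof}

In particular, $[g,\xi]^*[h,\eta]=\langle\xi|g^*h|\eta\rangle$.
The maps $n\mapsto[1,n]$ and $b\mapsto[b,1]$ are unital $*$-homomorphisms from $N$ and $\bfA(\one)$ to $|\bfA|^\circ$.
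A multiplier $\theta:\bfA\Rightarrow\bfE_L$ gives a linear map $\Theta:|\bfA|^\circ\to B(L)$ by $\Theta[f,\xi]=\theta(f)\xi$, and as in \eqref{eq:Fields},
\begin{equation}\label{eq:Theta}
\Theta\langle\eta|T|\xi\rangle=\eta^*\theta(T)\xi .
\end{equation}

\subsection{Center-valued functionals and dilations}

Fix $k\in\cC$ and a conjugate $(\bar k,R,\bar R)$.
A multiplier $\theta:\bfA\Rightarrow\bfE_k$ gives a $Z$-linear map
\[
\omega_\theta:\bfA(\bar k,\bar k)\to Z,\qquad\omega_\theta(T)=R^*\theta(T)R .
\]

\begin{lem}\label{lem:Functionals}
The multiplier $\theta$ is determined by $\omega_\theta$.
Every normal positive $Z$-linear map $\omega:\bfA(\bar k,\bar k)\to Z$ is $\omega_\theta$ for a normal cp multiplier $\theta$.
\end{lem}
\begin{proof}
For each $d\in\cC$, the map $t\mapsto tR$ is a right $Z$-linear isomorphism of Banach spaces $\cC(\bar k,d)\to\cC(\one,dk)$, with inverse $v\mapsto(1_d\otimes\bar R^*)v$.
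Likewise, $s\mapsto s^\flat$ is a weak* homeomorphism $\cC(ck,k)\to\cC(\bar kck,\one)$.
By \eqref{eq:NormalForm}, the equation $\omega_\theta=\omega$ says that
\begin{equation}\label{eq:Omega}
\theta(f)^\flat\,tR=\omega((1_{\bar k}\otimes f)t)\qquad\text{for all }f\in\bfA(c),\ t\in\cC(\bar k,\bar kc).
\end{equation}
This determines $\theta(f)$.

Given $\omega$, the right hand side of \eqref{eq:Omega} is a bounded $Z$-linear function of $tR\in\cC(\one,\bar kck)$.
So by self-duality, \eqref{eq:Omega} defines $\theta(f)\in\cC(ck,k)$.
By uniqueness, $\theta$ is linear and natural.
The map $f\mapsto\theta(f)^\flat$ is bounded, and it is normal against the functionals $x\mapsto\varphi(xv)$ with $\varphi\in Z_*$ and $v\in\cC(\one,\bar kck)$.
These separate points, so they are norm total in the predual, and $\theta$ is normal.
Finally, let $T\in\bfA(c,c)$ be positive.
For any $d$ and any $v=tR\in\cC(\one,dck)$,
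\[
v^*(1_d\otimes\theta(T))v=\omega(t^*(1_d\otimes T)t)\geq0 .
\]
Hence $\theta(T)\geq0$ by Lemma \ref{lem:Positivity}.
\end{proof}

The next proof uses Wittstock's factorization theorem \cite[Thm.~8.4]{Pau02}: a complete contraction from a unital C*-algebra to $B(H)$ has the form $V_1^*\sigma(\cdot)V_2$, for a unital $*$-representation $\sigma$ and contractions $V_1,V_2$.
The idea of applying it to multipliers is familiar from the group case \cite{Jol92}.
Let $j_1,j_2:k\to k\oplus k$ be the canonical isometries.

\begin{prop}\label{prop:Dilation}
Let $\theta:\bfA\Rightarrow\bfE_k$ be a normal multiplier with $\|\theta\|_\cb\leq1$.
There is a normal cp multiplier $\Psi:\bfA\Rightarrow\bfE_{k\oplus k}$ whose corners $\Psi_{il}(T)=(1\otimes j_i^*)\Psi(T)(1\otimes j_l)$ satisfy $\Psi_{12}=\theta$ and $\Psi_{ii}(1)\leq1_k$ for $i=1,2$.
\end{prop}
\begin{proof}
Put $A=\bfA(\bar k,\bar k)$, $D=\End(\bar k)$, and $H=(\bar kk)^Z$.
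Then $\theta$ gives a normal $D-D$ bimodular complete contraction $A\to\End(\bar kk)\to B(H)$, which we factor as $V_1^*\sigma(\cdot)V_2$.

We may assume that both $\sigma(A)V_iH$ are total.
Indeed, let $p_i\in\sigma(A)'$ project onto their closed spans, and let $p_1p_2=w|p_1p_2|$ be the polar decomposition.
Then restrict $\sigma$ to $w^*w$, and replace $V_1$ and $V_2$ by $w^*V_1$ and $|p_1p_2|V_2$.
Now $\sigma$ is normal, since its matrix coefficients between these two total sets are normal.
For $d\in D$ and $x\in A$, bimodularity gives $V_1^*\sigma(x)(\sigma(d)V_2-V_2d)=0$.
So $\sigma(d)V_2=V_2d$, and similarly $\sigma(d)V_1=V_1d$.

Regard $R$ as a $Z$-linear map $L^2(Z)\to H$, and put $\omega_{il}(x)=R^*V_i^*\sigma(x)V_lR$.
The $V_i$ intertwine the actions of $Z$, whose image is central in $A$.
So $\omega_{il}(x)\in Z'\cap B(L^2(Z))=Z$, and $\omega_{il}$ is $Z$-linear.
Thus $(x_{il})\mapsto\sum_{i,l}\omega_{il}(x_{il})$ is a normal positive $Z$-linear map on $M_2(A)=\bfA(\bar k\oplus\bar k,\bar k\oplus\bar k)$.
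Apply Lemma \ref{lem:Functionals} to it, using the direct sum of two copies of $(\bar k,R,\bar R)$ as the conjugate of $k\oplus k$.
We get a normal cp multiplier $\Psi$ with $\omega_{\Psi_{il}}=\omega_{il}$.
Since $\omega_{12}=\omega_\theta$, we have $\Psi_{12}=\theta$.
Finally, every $v\in\cC(\one,\bar kk)$ is $dR$ for some $d\in D$, and
\[
v^*(1_{\bar k}\otimes\Psi_{ii}(1))v=\omega_{ii}(d^*d)=v^*V_i^*V_iv\leq v^*v .
\]
So $\Psi_{ii}(1)\leq1_k$ by Lemma \ref{lem:Positivity}.
\end{proof}

\subsection{Representations of realizations}

\begin{prop}\label{prop:Stinespring}
Let $k\in\cC$, and let $\theta:\bfA\Rightarrow\bfE_k$ be a normal cp multiplier.
There are a bimodule $K_\theta$ supported on $\cC$, a bilinear map $U:k\to K_\theta$, and a $*$-homomorphism $\pi_\theta:|\bfA|^\circ\to\End_{-N}(K_\theta)$ such that:
\begin{enumerate}[(1)]
\item $\pi_\theta$ extends the left action of $N$, and it is normal on $\bfA(\one)$;
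\item $U^*\pi_\theta[f,\xi]U=\theta(f)\xi$;
\item for $f\in\bfA(a)$ and $\eta_1,\dots,\eta_n\in a^\circ$, we have the matrix inequality
\[
\big(\pi_\theta[f,\eta_i]^*\,\pi_\theta[f,\eta_j]\big)_{i,j}\leq\|f\|^2\big(\pi_\theta[1,\eta_i^*\eta_j]\big)_{i,j}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
On the algebraic tensor product $|\bfA|^\circ\otimes k$, consider the form $\langle x\otimes\zeta,y\otimes\zeta'\rangle=\langle\zeta,\Theta(x^*y)\zeta'\rangle$, linear in the second variable.
By \eqref{eq:Brackets} and \eqref{eq:Theta},
\[
\langle[g,\xi]\otimes\zeta,\,[h,\eta]\otimes\zeta'\rangle=\langle\xi\zeta,\,\theta(g^*h)\eta\zeta'\rangle .
\]
Writing finitely many elements with a common $g$, we see that the form is positive.
Let $K_\theta$ be the separated completion.
For $g\in\bfA(c)$, the formula $U_g(\xi\zeta)=[g,\xi]\otimes\zeta$ defines a bounded map $U_g:ck\to K_\theta$, and $U_g^*U_h=\theta(g^*h)$.

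Let $\pi_\theta(x)$ be left multiplication by $x$.
It is formally adjoint to $\pi_\theta(x^*)$, so it preserves null vectors.
Take $X_1,\dots,X_n$ in the linear span of $c^\circ k$, and put $Y=\sum_i\eta_iX_i\in ack$.
Then $\sum_i\pi_\theta[f,\eta_i]U_gX_i=U_{f(1\otimes g)}Y$, so
\begin{align*}
\Big\|\sum_i\pi_\theta[f,\eta_i]U_gX_i\Big\|^2
&=\big\langle Y,\theta\big((1_a\otimes g^*)f^*f(1_a\otimes g)\big)Y\big\rangle
\leq\|f\|^2\big\langle Y,(1_a\otimes\theta(g^*g))Y\big\rangle\\
&=\|f\|^2\sum_{i,j}\langle X_i,\theta(g^*g)\,\eta_i^*\eta_jX_j\rangle .
\end{align*}
The positive operator $\theta(g^*g)$ commutes with both actions of $N$.
So the case $n=1$ gives $\|\pi_\theta[f,\eta]\|\leq\|f\|\|\eta\|$, and the general case is (3).
For the same reason, the right action of $N$ on $k$ induces a bounded right action on $K_\theta$, which commutes with $\pi_\theta$.

Each $U_g$ intertwines both actions of $N$, and the union of their ranges is dense.
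Hence both actions are normal, and $K_\theta$ is supported on $\cC$.
Normality on $\bfA(\one)$ follows from $U_g^*\pi_\theta[b,1]U_g=\theta(g^*bg)$.
For (2), take $U=U_1$.
\end{proof}

\begin{defn}
Let $\pi=\bigoplus\pi_\theta$, where the sum runs over all $k\in\cC$ and all normal cp multipliers $\theta:\bfA\Rightarrow\bfE_k$.
The \emph{von Neumann realization} is $|\bfA|=|\bfA|_\bfH=\pi(|\bfA|^\circ)''$.
\end{defn}

By construction, $|\bfA|$ satisfies condition (2) of Theorem \ref{thm:Discrete}.
It is therefore an expected extension supported on $\cC$.

\section{Algebra objects and discrete inclusions}

\subsection{The underlying algebra object of a realization}

Let $M=|\bfA|$.
The inequality in Proposition \ref{prop:Stinespring}(3) holds in $M_n(M)$, and hence on $L^2(M)^{\oplus n}$.
So each $f\in\bfA(c)$ defines a bounded map
\[
\kappa(f)\in\alg M(c),\qquad\kappa(f)\,\xi\zeta=\pi[f,\xi]\zeta\qquad(\xi\in c^\circ,\ \zeta\in L^2(M)).
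\]
Clearly $\kappa:\bfA\Rightarrow\alg M$ is a unital multiplier, and $\eta^*\kappa(T)\xi=\pi\langle\eta|T|\xi\rangle$ by \eqref{eq:Theta}.
By \eqref{eq:Brackets}, $\kappa$ preserves adjoints.
By \eqref{eq:Fields}, $\kappa(f(1\otimes g))=\kappa(f)(1\otimes\kappa(g))$.
Since $(1\otimes f)t\,(1\otimes g)s=(1\otimes f(1\otimes g))ts$, it follows that $\kappa$ is a $*$-homomorphism.

\begin{thm}\label{thm:Kappa}
The $*$-homomorphism $\kappa:\bfA\Rightarrow\alg{|\bfA|}$ is an isomorphism.
\end{thm}
\begin{proof}
It suffices to show that $\kappa$ is bijective on each $\bfA(c)$.

\emph{Step 1: injectivity.}
Let $\varphi$ be a normal positive functional on $\bfA(\one)$, and let $\varphi_0$ be its pullback to $Z$.
For $b\geq0$, the functional $z\mapsto\varphi(zb)$ is dominated by $\|b\|\varphi_0$.
The Radon-Nikodym theorem thus gives a normal positive $Z$-linear map $\omega:\bfA(\one)\to Z$ with $\varphi=\varphi_0\circ\omega$.
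By Lemma \ref{lem:Functionals} with $k=\one$ and Proposition \ref{prop:Stinespring}(2), $\omega(b)=U^*\pi_\theta[b,1]U$ for some $\theta$.
Hence $\kappa$ is injective on $\bfA(\one)$.
If $\kappa(f)=0$, then $\kappa(ff^*)=0$, so $f=0$.

\emph{Step 2: a normal bilinear cb map $\Phi:M\to N$ which vanishes on $B:=\kappa(\bfA(\one))$ is zero.}
For $f\in\bfA(c)$, put $s=\alg\Phi(\kappa(f))\in\alg N(c)=\cC(c,\one)$.
By naturality, $ss^*=\Phi(\kappa(fs^*))=0$.
So $\Phi(\pi[f,\xi])=s\xi=0$, and $\Phi=0$ by normality.

\emph{Step 3: $B=N'\cap M$.}
By Proposition \ref{prop:Stinespring}(1), $B$ is a von Neumann subalgebra of $N'\cap M$, and it contains the image of $Z$.
The algebra $N'\cap M$ acts normally on $H=L^2(M)^Z$.
This action is faithful, because $M$ is expected and $xe_\Phi=0$ implies $\Phi(x^*x)=0$.

Suppose $S\in B(H)$ commutes with $B$.
Then $S$ and $S^*$ are $Z$-linear, so they act on $\Hom_Z(L^2(Z),H)=\Hom_{N-N}(\one,L^2(M))$.
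For $v,w$ in this space, consider the normal bilinear cb map
\[
M\ni x\longmapsto v^*x(Sw)-(S^*v)^*xw\in N .
\]
It vanishes on $B$, so it is zero by Step 2.
Its vanishing on $N'\cap M$, for all $v$ and $w$, says that $S$ commutes with $N'\cap M$.
The bicommutant theorem now gives $B=N'\cap M$.

\emph{Step 4: surjectivity.}
Let $T\in\alg M(c)$.
By Steps 1 and 3, $h\mapsto\kappa^{-1}(T\kappa(h))$ is a bounded right $\bfA(\one)$-linear map $\bfA(\one,c)\to\bfA(\one)$.
By self-duality, it equals $h\mapsto fh$ for some $f\in\bfA(c)$.
Subtracting $\kappa(f)$, we may assume that $T\kappa(h)=0$ for all $h$, and we must show that $T=0$.

Let $\Phi\in\cE(M)$ and $g\in\bfA(d)$, and put $s=\alg\Phi\big(T(1_c\otimes\kappa(g))\big)\in\cC(cd,\one)$.
Then
\[
ss^*=\Phi\big(T\kappa((1_c\otimes g)s^*)\big)=0 .
\]
Hence $\Phi((T\xi)\,\pi[g,\eta])=s\xi\eta=0$ for all $\xi\in c^\circ$ and $\eta\in d^\circ$.
By density and normality, $\Phi((T\xi)(T\xi)^*)=0$.
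Since $M$ is expected, $T\xi=0$ for all $\xi$, and so $T=0$.
\end{proof}

In particular, $N\to|\bfA|$ is injective exactly when $\bfA$ is faithful.

\subsection{Realizing cb multipliers}

\begin{thm}\label{thm:Morphisms}
Let $\bfA$ be a \emph{W*}-algebra object, and let $P$ be an extension supported on $\cC$.
Then $\psi\mapsto\theta=\alg\psi\circ\kappa$ is a bijection from normal bilinear cb maps $|\bfA|\to P$ to normal cb multipliers $\bfA\Rightarrow\alg P$, and $\|\psi\|_\cb=\|\theta\|_\cb$.
The map $\psi$ is cp, unital, or a $*$-homomorphism if and only if $\theta$ is.
\end{thm}
\begin{proof}
The relation between $\psi$ and $\theta$ is
\begin{equation}\label{eq:Relation}
\psi(\pi[f,\xi])=\theta(f)\xi ,
\end{equation}
so $\theta$ determines $\psi$.
By Lemma \ref{lem:Amplify}, $\|\theta\|_\cb\leq\|\psi\|_\cb$, and the three properties pass from $\psi$ to $\theta$.

Now let $\theta$ be a normal multiplier with $\|\theta\|_\cb\leq1$.
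Choose a net of bilinear isometries $u:k\to L^2(P)$ with $k\in\cC$ and $uu^*\nearrow1$.
Each compression
\[
\theta_u(T)=(1\otimes u^*)\theta(T)(1\otimes u)
\]
is a normal multiplier $\bfA\Rightarrow\bfE_k$ with $\|\theta_u\|_\cb\leq1$.
Let $\Psi$ be its dilation from Proposition \ref{prop:Dilation}, and apply Proposition \ref{prop:Stinespring} to $\Psi$.
The maps $W_i=Uj_i$ satisfy $W_i^*W_i=\Psi_{ii}(1)\leq1$ and
\[
W_1^*\pi_\Psi[f,\xi]W_2=\theta_u(f)\xi=u^*(\theta(f)\xi)u .
\]
Since $\pi_\Psi$ is a summand of $\pi$, we get a normal complete contraction $\psi_u:|\bfA|\to B(k)$ with $\psi_u(\pi[f,\xi])=u^*(\theta(f)\xi)u$.

By density, the $\psi_u$ are compatible under compression.
So there is a complete contraction $\psi:|\bfA|\to B(L^2(P))$ with $u^*\psi(\cdot)u=\psi_u$ for all $u$.
It is normal, because it is bounded and its matrix coefficients on a dense subspace are normal.
It satisfies \eqref{eq:Relation}, so by normality it is bilinear and takes values in $P$.
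This proves surjectivity and the equality of norms.

If $\theta$ is cp, then so is each $\theta_u$.
In this case $\psi_u$ is a compression of $\pi_{\theta_u}$ by Proposition \ref{prop:Stinespring}(2), so $\psi$ is cp.
If $\theta$ is unital or a $*$-homomorphism, then so is $\psi\circ\pi=\Theta$ by \eqref{eq:Fields} and \eqref{eq:Theta}, and hence so is $\psi$.
\end{proof}

\subsection{Equivalence of categories}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $N\subseteq M$ be supported on $\cC$.
Applying Theorem \ref{thm:Morphisms} to the identity of $\alg M$ gives a normal unital bilinear $*$-homomorphism
\[
\delta:|\alg M|\to M,\qquad\delta(\pi[f,\xi])=f\xi .
\]
Its range is a von Neumann algebra containing $M^\circ$, so it is onto by Theorem \ref{thm:Discrete}.
Its kernel is generated by a central projection.
By Theorem \ref{thm:Kappa}, this projection has the form $\pi[b,1]$, and $b=\delta(\pi[b,1])=0$.
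So $\delta$ is an isomorphism.

Thus every inclusion supported on $\cC$ is isomorphic to a realization.
By Theorem \ref{thm:Morphisms}, the functor $\alg{\,\cdot\,}$ is fully faithful, preserves cb norms, and matches the stated classes of maps.
By Theorem \ref{thm:Kappa}, it is essentially surjective.
\end{proof}

\begin{rem}\label{rem:Comparison}
Suppose $N$ is a factor.
Then irreducible inclusions correspond to connected algebra objects, i.e., those with $\bfA(\one)=\bbC$.
By Theorem \ref{thm:Discrete} and Lemma \ref{lem:Expectations}(2), an irreducible discrete inclusion has a unique normal conditional expectation, and it is faithful.
By uniqueness, every normal bilinear ucp map preserves these expectations.
A connected algebra object has finite dimensional spaces $\bfA(c)$ \cite[\S2.3]{JP19}, so its multipliers are normal.
Taking $N$ of type ${\rm II}_1$ and $\bfH$ with values in extremal bimodules, we recover \cite[Thm.~A]{JP19}.

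For any inclusion $N\subseteq P$ whatsoever, $\alg P$ is also the underlying algebra object of the discrete inclusion $N\subseteq|\alg P|$.
So $\alg{\,\cdot\,}$ is not a complete invariant on any class larger than the one in Theorem \ref{thm:Main}.
\end{rem}

\section{Examples}

\subsection{Familiar classes of discrete inclusions}

\begin{ex}
A subfactor is discrete in the sense of \cite{ILP98} if it has a faithful normal expectation $E$ whose dual operator valued weight $\widehat E:M_1\to M$ is semifinite on $N'\cap M_1$.
The maps $x\mapsto E\widehat E(a^*xa)$, for $a\in N'\cap M_1$ with $\widehat E(a^*a)$ bounded, then show that $M_1$ is expected.
By Corollary \ref{cor:BasicConstruction}, Theorem \ref{thm:Main} covers all such subfactors, of any type and with any relative commutant.
It also covers the non-extremal examples in \cite[\S3.4]{JP19}, which lie outside the equivalence proved there.
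\end{ex}

\begin{ex}
Let $M$ have a faithful normal tracial state, and let $N$ be any quasi-regular von Neumann subalgebra.
This means that $M$ is generated by the $*$-algebra of those $x$ for which $Nx$ and $Nx^*$ lie in finitely generated right $N$-submodules of $M$.
For such an $x$, let $K\subseteq L^2(M)$ be the closed span of $NxN$.
Both $\End_{-N}(K)$ and $\End_{-N}(K^\#)$ are corners of matrix algebras over $N$.
So they have faithful normal finite traces, and are expected.
By Proposition \ref{prop:TwoSided}, $N\subseteq M$ is discrete.
This applies to $L\Lambda\subseteq L\Gamma$ for every commensurated subgroup $\Lambda\subseteq\Gamma$, with no condition on conjugacy classes.
\end{ex}

\begin{ex}
Suppose $M$ has a faithful normal expectation $E$ onto $N$ and is generated by the unitaries $u$ normalizing $N$.
The invertible bimodules $ue_EL^2(N)$ span $L^2(M)$, so $M$ is discrete.
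In particular, all Cartan inclusions \cite{FM77} are covered, and for them $\bfA(\one)=Z=N$.
\end{ex}

\begin{ex}\label{ex:Tensor}
Let $N$ be a factor, and let $\cC$ consist of the finite multiples of $\one$.
A W*-algebra object is then just a von Neumann algebra $B$, and its realization is $N\mathbin{\overline\otimes}B$.
\end{ex}

\subsection{Fock space representations}\label{sec:Fock}

In this section, $\cC$ is an abstract small rigid W*-tensor category, and we construct $N$ and $\bfH$.
Fock space models for categories with simple unit appear in \cite{GJS10,JSW10,BHP12,GY17}.
We carry out a construction of this kind inside the direct sum completion of $\cC$, where no trace or state is needed.

Let $\widehat\cC$ be this completion (see \cite{GLR85,HNP24}).
Its objects are families of objects of $\cC$, and its morphisms are matrices whose finite submatrices are uniformly bounded.
It is a W*-category containing $\cC$ as a full subcategory.
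By Remark \ref{rem:Normal}, the tensor product extends entrywise, and it is normal in each variable.
We continue to omit identities on the right.

Choose a conjugate for each object.
Let $I=\operatorname{Ob}(\cC)\times\{+,-\}\times\mathbb N$, and let $i\mapsto\bar\imath$ change the sign.
Define $c_i$ and $R_i:\one\to c_{\bar\imath}c_i$ by
\[
(c_i,R_i)=(c,R_c)\ \text{ for }i=(c,+,n),\qquad(c_i,R_i)=(\bar c,\bar R_c)\ \text{ for }i=(c,-,n).
\]
The conjugate equations say that $(1_{c_i}\otimes R_i^*)R_{\bar\imath}=1_{c_i}$ for all $i$.
Let
\[
F=\bigoplus_{n\geq0}\ \bigoplus_{i_1,\dots,i_n\in I}c_{i_1}\cdots c_{i_n}\in\widehat\cC ,
\]
and let $\Omega:\one\to F$ be the inclusion of the empty word.
Let $\ell_i:c_iF\to F$ and $r_i:Fc_i\to F$ add the letter $i$ on the left and on the right.
Each of these two families consists of isometries with orthogonal ranges.
Put
\[
t_i=\ell_i+R_{\bar\imath}^*(1_{c_i}\otimes\ell_{\bar\imath}^*):c_iF\to F,\qquad
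s_i=r_i+(1_F\otimes R_i^*)r_{\bar\imath}^*:Fc_i\to F .
\]

\begin{lem}\label{lem:Fock}
We have $t_i^*=(1_{c_i}\otimes t_{\bar\imath})R_{\bar\imath}$ and $s_jt_i=t_i(1_{c_i}\otimes s_j)$.
\end{lem}
\begin{proof}
By \eqref{eq:Interchange}, $(1\otimes t_{\bar\imath})R_{\bar\imath}=(1\otimes\ell_{\bar\imath})R_{\bar\imath}+(1\otimes R_i^*)R_{\bar\imath}\ell_i^*=t_i^*$.
We check the second identity on the summand of $c_iFc_j$ given by a word $w$.
If $w$ is nonempty, then creation or annihilation at its left end commutes with creation or annihilation at its right end.
(When $w$ has length one, both double annihilations vanish.)
If $w$ is empty, both sides are the inclusion of the word $ij$ plus $\delta_{i,\bar\jmath}\,\Omega R_j^*$.
\end{proof}

For $a,b\in\cC$, define
\[
\cN(a,b)=\{T:Fa\to Fb\mid Tt_i=t_i(1_{c_i}\otimes T)\text{ for all }i\in I\}.
\]
These spaces are weak* closed, and they are closed under composition and under $T\mapsto T\otimes1_d$.
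They contain $1_F\otimes\cC(a,b)$, and $s_j\in\cN(c_j,\one)$ by Lemma \ref{lem:Fock}.
They are closed under adjoints, because for $T\in\cN(a,b)$,
\[
t_i^*T=(1_{c_i}\otimes t_{\bar\imath})(1_{c_ic_{\bar\imath}}\otimes T)R_{\bar\imath}=(1_{c_i}\otimes Tt_{\bar\imath})R_{\bar\imath}=(1_{c_i}\otimes T)t_i^* .
\]
So $N:=\cN(\one,\one)$ is a von Neumann algebra, and $X_c:=\cN(\one,c)$ is a self-dual right Hilbert $N$-module, with normal left action given by $x\otimes1_c$.
Define
\[
\bfH(c)=X_c\otimes_NL^2(N),
\]
and let $\bfH(t)$ be induced by composition with $1_F\otimes t$.

\begin{thm}\label{thm:Fock}
The functor $\bfH:\cC\to\Bim(N)$ is a fully faithful unitary tensor functor.
\end{thm}
\begin{proof}
\emph{The tensor structure.}
The maps $X_a\otimes_NX_b\to X_{ab}$ given by $\xi\otimes\eta\mapsto\xi\eta$ are bilinear, natural, unital, and associative, and they preserve inner products.
To see that they are onto, let $i$ run over $(a,+,1),\dots,(a,+,L)$.
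In $\End(Fa)$ we have
\[
1=r_i^*r_i\leq2s_i^*s_i+2\|R_a\|^2\,r_{\bar\imath}r_{\bar\imath}^* .
\]
Summing over $i$, the operator $h=\sum_is_i^*s_i\in\cN(a,a)$ satisfies $L\leq2h+2\|R_a\|^2$.
So $h$ is invertible for large $L$, and the elements $\beta_i=h^{-1/2}s_i^*\in X_a$ satisfy $\sum_i\beta_i\beta_i^*=1$.
Every $\zeta\in X_{ab}$ is then the image of $\sum_i\beta_i\otimes\beta_i^*\zeta$.

\emph{Full faithfulness.}
By Frobenius reciprocity, it suffices to consider morphisms out of $\one$.
Bilinear maps $\bfH(\one)\to\bfH(b)$ correspond to elements $\xi\in X_b$ with $x\xi=\xi x$ for all $x\in N$.
We must show that such a $\xi$ equals $1_F\otimes v$ for a unique $v\in\cC(\one,b)$.
The only candidate is $v=\Omega^*\xi\Omega$.

Let $i=(\one,+,n)$, so that $s_i=r_i+r_{\bar\imath}^*\in N$ and $t_i=\ell_i+\ell_{\bar\imath}^*$.
Since $s_i\Omega=t_i\Omega$, we have
\[
s_i\xi\Omega=\xi s_i\Omega=\xi t_i\Omega=t_i\xi\Omega .
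\]
On the other hand, $r_i^*\ell_i=\Omega\Omega^*+\ell_ir_i^*$, so
\[
r_i^*(s_i-t_i)=1-\Omega\Omega^*+r_i^*r_{\bar\imath}^*-\ell_ir_i^*-r_i^*\ell_{\bar\imath}^* .
\]
As $n\to\infty$, the operators $r_i^*$, $r_{\bar\imath}^*$, and $\ell_{\bar\imath}^*$ tend to zero $\sigma$-strongly, by orthogonality of ranges.
Hence $(1-\Omega\Omega^*)\xi\Omega=0$, that is, $\xi\Omega=\Omega v$.

So $\eta=\xi-1_F\otimes v\in X_b$ vanishes on the empty word.
For every $j\in I$, we have $\eta t_j=t_j(1_{c_j}\otimes\eta)$, and $t_j-\ell_j$ shortens words.
By induction on length, $\eta$ vanishes on all words, so $\eta=0$.
\end{proof}

\begin{rem}\label{rem:Bicategories}
The question in \cite{GY20} is posed for bicategories, and the W* case reduces to Theorem \ref{thm:Fock}.
Given a small rigid W*-bicategory $\mathcal B$, first adjoin finite direct sums of $1$-morphisms.
Let $\cC$ consist of the matrices $(c_{xy})$ of $1$-morphisms, indexed by the objects of $\mathcal B$, which agree with a finite multiple of the identity matrix in all but finitely many entries.
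With bounded families of $2$-morphisms and the matrix product, $\cC$ is a rigid W*-tensor category, and $\End(\one)=\prod_x\End(1_x)$.
The resulting algebra $N$ splits as $\prod_xN_x$.
On matrices with a single nonzero entry, $\bfH$ gives a locally fully faithful representation of $\mathcal B$ by dualizable $N_x-N_y$ bimodules.
\end{rem}

\section{Applications}

\subsection{Standard invariants and reconstruction}

Given a discrete inclusion $N\subseteq M$, let $\cC$ be the full rigid subcategory of $\Bim(N)$ generated by the dualizable summands of $L^2(M)$.
Extending the terminology of \cite{JP19}, we call $(\cC,\alg M)$ the \emph{standard invariant}.
By Theorem \ref{thm:Main}, the standard invariant and the embedding $\cC\hookrightarrow\Bim(N)$ determine $M$ up to an isomorphism fixing $N$.

\begin{proof}[Proof of Theorem \ref{thm:Reconstruction}]
Theorem \ref{thm:Fock} provides $N$ and $\bfH$.
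Adjoining finite direct sums and subobjects to $\cC$ does not change its W*-algebra objects, so we may assume that $\cC$ has them.
For a faithful $\bfA$, the inclusion $N\subseteq|\bfA|_\bfH$ is supported on $\bfH(\cC)$, and its underlying algebra object is $\bfA$ by Theorem \ref{thm:Kappa}.
\end{proof}

\subsection{Analytic properties}

\begin{defn}
A \emph{multiplier of} $\cC$ is a natural endomorphism $m=(m_c)$ of the identity functor.
It acts on every W*-algebra object $\bfA$ by the normal multiplier $\theta^m_\bfA(f)=fm_c$ for $f\in\bfA(c)$.
We put $\|m\|_\cb=\sup_{k\in\cC}\|\theta^m_{\bfE_k}\|_\cb$.
\end{defn}

When $Z=\bbC$, a multiplier of $\cC$ is a function on the simple objects.
Its action on $\bfE_k(c,c)=\End(ck)$ and its cb norm are then those of \cite[\S3]{PV15}.

\begin{proof}[Proof of Corollary \ref{cor:Multipliers}]
For a bilinear isometry $u:k\to L^2(M)$, compression by $1\otimes u$ is a contractive multiplier $\gamma_u:\alg M\Rightarrow\bfE_k$.
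By naturality, $\gamma_u\circ\theta^m_{\alg M}=\theta^m_{\bfE_k}\circ\gamma_u$.
So $\|\gamma_u(\theta^m_{\alg M}(T))\|\leq\|m\|_\cb\|T\|$ for all $T\in\alg M(c,c)$.
Letting $uu^*\nearrow1$ gives $\|\theta^m_{\alg M}\|_\cb\leq\|m\|_\cb$.
By Theorem \ref{thm:Main}, there is a normal bilinear map $\psi_m:M\to M$ with $\psi_m(f\xi)=fm_c\xi$ and $\|\psi_m\|_\cb\leq\|m\|_\cb$.
\end{proof}

For example, suppose $N$ is a factor and $\cC$ is weakly amenable in the sense of \cite{PV15}, witnessed by finitely supported multipliers $m_\lambda\to1$ with $\|m_\lambda\|_\cb\leq C$.
Then $\|\psi_{m_\lambda}\|_\cb\leq C$, each $\psi_{m_\lambda}$ kills the charged fields of all but finitely many simple objects, and $\psi_{m_\lambda}\to\id$ pointwise in norm on $M^\circ$.

\subsection{Galois correspondence}

A W*-\emph{subalgebra object} $\bfB\subseteq\bfA$ is a family of weak* closed subspaces $\bfB(a,b)\subseteq\bfA(a,b)$ which contains the image of $\cC$ and is closed under composition, adjoints, and the functors $1_c\otimes-$.

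\begin{proof}[Proof of Corollary \ref{cor:Galois}]
Let $N\subseteq P\subseteq M$, and let $j:P\to M$ be the inclusion map.
Since $P$ acts faithfully on $L^2(M)$, Theorem \ref{thm:Discrete} shows that $P$ is supported on $\cC$ and generated by its charged fields.
The normal $*$-homomorphism $\alg j$ is injective, so its image is a W*-subalgebra object $\bfB_P\subseteq\bfA$.
Since $\alg j(f)\xi=f\xi$, we have $P=\{f\xi\mid f\in\bfB_P(c),\ \xi\in c^\circ,\ c\in\cC\}''$.

Conversely, let $\bfB\subseteq\bfA$ be a W*-subalgebra object.
Theorem \ref{thm:Morphisms} gives a normal unital $*$-homomorphism $|\bfB|\to M$ with range
\[
P_\bfB=\{f\xi\mid f\in\bfB(c),\ \xi\in c^\circ,\ c\in\cC\}'' .
\]
This map is injective on $N'\cap|\bfB|=\bfB(\one)$, which contains the center of $|\bfB|$, so it is injective.
By Theorem \ref{thm:Kappa}, $\bfB_{P_\bfB}=\bfB$.
Thus $P\mapsto\bfB_P$ and $\bfB\mapsto P_\bfB$ are mutually inverse, and both preserve inclusions.
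\end{proof}

In the situation of Example \ref{ex:Tensor}, this says that every von Neumann algebra between a factor $N$ and $N\mathbin{\overline\otimes}B$ has the form $N\mathbin{\overline\otimes}B_0$, which is the theorem of \cite{GK96}.
For irreducible subfactors, discreteness of the intermediate algebras is due to Tomatsu \cite{Tom09}.

\end{document}
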